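\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A radiation condition for uniqueness and existence\\ in arbitrary junctions of open waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
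We consider the Helmholtz equation in $\RR^N$, $N\ge2$, for a medium made of finitely many half-infinite fibres, slabs and substrates that meet at arbitrary angles. The index of refraction is only bounded and measurable, and the cladding may change from one sector to another.

We prove that at most one solution is a superposition of waves each satisfying the averaged Sommerfeld--Rellich condition with its own positive wavenumber. The proof rests on a sharp Rellich theorem, which also shows that no such junction has trapped modes.

We then prove that the limiting absorption solution exists and is such a superposition. In the plane its components are the guided modes of the branches and one radiating wave for each sector.
\end{abstract}

\section{The problem of uniqueness for junctions of open waveguides}

Let $k>0$, $r=|x|$, and let $f$ have compact support. Decay at infinity does not single out a solution of $\Delta u+k^2u=f$. Following Sommerfeld, one asks that $\de_ru-iku$ be small. Rellich \cite{Re} showed that square integrability of this quantity is enough, and so is the weaker condition
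\begin{equation}\label{classical}
\lim_{R\to\infty}\frac1R\int_{B_R}|\de_ru-iku|^2\,dx=0
\end{equation}
(see \cite{AH}). The reason is that, for a non-zero solution of the homogeneous equation near infinity, $\int_{B_R}|u|^2$ grows at least linearly in $R$.

We are concerned with the equation
\begin{equation}\label{helm}
\Delta u+k^2n(x)^2u=f\quad\text{in }\RR^N,
\end{equation}
where $n$ describes open waveguides. Guided modes travel with their own wavenumbers and violate \eqref{classical}. For one rectilinear waveguide in the plane, Ciraolo and Magnanini \cite{CM} split $u$ into its projections $u_1,\dots,u_m$ on the guided modes and a remainder $u_0$. They proved uniqueness, in a weighted $L^2$ space, under the condition
\begin{equation}\label{CMcond}
\sum_{l=0}^m\int_0^\infty\!\!\int_{\de\Omega_R}|\de_\nu u_l-i\beta_lu_l|^2\,d\ell\,dR<\infty ,
\end{equation}
where the convex sets $\Omega_R$ exhaust the plane. Perturbations of a rectilinear guide were then treated in \cite{Ci,BDHC}, and the junction of two aligned guides in \cite{BGH}.

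Two more recent lines of work deal with several branches. Epstein and Mazzeo \cite{EM}, building on Isozaki \cite{Is} and Vasy \cite{Va}, obtain existence and uniqueness under a microlocal radiation condition. They allow any dimension and any angles, but $n$ is smooth and equals a single constant outside a ball and finitely many tubes. The paper \cite{EMQV} treats variable density and Maxwell's equations in the same geometry; we do not consider those equations. On the other hand, Al Humaikani, Bonnet-Ben Dhia, Fliss and Hazard \cite{ABFH} allow a discontinuous index and different claddings. They exclude square integrable solutions for planar junctions whose branches form angles of at least $\pi/2$. The restriction on the angles comes from their use of separation of variables in half-planes. Related spectral results are known for multistratified media \cite{DI} and for potentials with Cartesian anisotropy \cite{Ri}.

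Our main result, Theorem \ref{unique}, gives uniqueness in every dimension, for any number of branches, any angles, any claddings and any bounded profiles. It covers, for instance, circuits of rib waveguides lying on a layered substrate in $\RR^3$. The radiation condition is an averaged form of \eqref{CMcond} in which neither the splitting nor the numbers $\beta_l$ are prescribed, and no growth assumption is added. Theorem \ref{rellich} extends Rellich's linear lower bound to these media. For junctions it removes the angle restriction of \cite{ABFH} and replaces square integrability by the optimal hypothesis. (The result of \cite{ABFH} in the complement of a half-strip is of a different kind and is not contained in ours.) In the plane, both theorems hold more generally for every bounded index, bounded away from zero, that is constant along the outer normals of a compact convex set.

The proof has four ingredients: (i) the index is constant along the normals of a convex set, so that Rellich's identity can be used without differentiating $n$; (ii) the resulting quadratic form is positive at infinity; (iii) this positivity excludes square integrable solutions; (iv) it also gives a monotonicity formula for the energy flux carried by each radial frequency. These steps occupy \S\ref{sec2} and the Appendix.

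The strategy comes from the many-body problem, although our coefficients are not sums of pair potentials. Step (ii) is a Mourre estimate \cite{Mo}, proved for junctions by an induction modelled on \cite{FH1}. Step (iii) is the argument of Froese and Herbst \cite{FH2}. The use of a step function of the radial frequency in (iv) is due to Ito and Skibsted \cite{IS}, and the passage from a Rellich theorem to resolvent bounds follows \cite{AH,AIIS}. The normal field in (i) plays the part of the vector fields of Graf \cite{Gr} and Yafaev \cite{Ya}.

In \S\ref{sec3} we show that, for every junction, the limiting absorption solution exists and satisfies our condition (Theorem \ref{exist}; compare the many-body result \cite{Sk}). For planar junctions we identify its components (Theorem \ref{planar}).

\section{A radiation condition for junctions and a uniqueness theorem}\label{sec2}

\subsection{Preliminaries}
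We write $K=k^2n^2$ and $L=\Delta+K$. The function $K$ is always real, bounded and Borel, and $\|\cdot\|$ is the $L^2$ norm. Solutions are understood to lie in $H^2_{loc}$. We use freely interior elliptic estimates and unique continuation: a solution of $Lu=0$ in a connected open set which vanishes on a ball vanishes identically \cite[Theorem 17.2.6]{Ho}.

For a non-empty compact convex set $P\subset\RR^N$, let $\Pi(x)$ be the point of $P$ nearest to $x$, and put
\[
\rho(x)=|x-\Pi(x)|,\qquad \nu=\nabla\rho,\qquad \Omega_R=\{\rho\le R\}.
\]
Note that $\nu-x/r=O(1/r)$. The \emph{rays} of $P$ are the half-lines $\{\Pi(x)+t\nu(x):t>0\}$, $x\notin P$. We work under either of the following assumptions.
\begin{itemize}
\item[(A)] $N\ge2$, $P$ is a convex polytope with non-empty interior, $K=K\circ\Pi$, and $K>0$ at the vertices of $P$.
\item[(B)] $N=2$, $P$ is any compact convex set, $K$ is constant on each ray of $P$, and $\inf_{\RR^2\setminus P}K>0$.
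\end{itemize}
A medium satisfying (A) is called a \emph{junction}. It is arbitrary inside $P$. Each face of $P$ emits a branch, and the cone $\Pi^{-1}(p)$ at a vertex $p$ is filled by a homogeneous cladding. The waveguide of \cite{CM} corresponds to a rectangle. The next remark shows that (A) imposes no condition on the positions of the branches.

\begin{remark}
Let $\{t\}_h=\max(-h,\min(t,h))$ and let $a_1,\dots,a_m$ be non-zero vectors. Suppose that $K$ is a function of $\{a_1\cdot x\}_h,\dots,\{a_m\cdot x\}_h$ and is positive where all $|a_i\cdot x|\ge h$. This describes any finite assembly of straight fibres, slabs and polyhedral substrates, modified at will in a bounded set. We claim that (A) holds.

For each unit vector $\omega$ choose $\theta_\omega\in(0,1)$ so that, whenever $a_i\cdot\omega\ne0$, the function $a_i\cdot x$ has the sign of $a_i\cdot\omega$ on the cap $\{|x|\le1,\ x\cdot\omega\ge\theta_\omega\}$. Finitely many half-spaces $\{x\cdot\omega>\theta_\omega\}$ cover the unit sphere. The complement of their union is a polytope, each facet of which lies in the cap of its normal. Let $P$ be a dilate so large that $|a_i\cdot x|\ge h$ on every facet whose normal is not orthogonal to $a_i$. Since $x-\Pi(x)$ is a non-negative combination of the normals of the facets through $\Pi(x)$, we get $\{a_i\cdot x\}_h=\{a_i\cdot\Pi(x)\}_h$. At a vertex $p$ these normals span $\RR^N$, so $|a_i\cdot p|\ge h$ for all $i$.
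\end{remark}

The field $X=x-\Pi(x)=\nabla(\rho^2/2)$ is Lipschitz, and $DX$ is symmetric with $0\le DX\le I$. Almost everywhere, $DX=0$ on $P$ and $DX=\nu\otimes\nu+S$ outside $P$, where $S=\rho\nabla^2\rho$ and $S\nu=0$. We set $S=0$ and $\nu=0$ on $P$, and define
\begin{gather*}
E(v,w)=\nabla v\cdot\nabla\bar w-Kv\bar w,\qquad Q(v,w)=2S\nabla v\cdot\nabla\bar w-(\tr S)E(v,w),\\
q(v)=\int Q(v,v),\qquad M(v)=2\|\nabla v\|^2-\int K\dv(|v|^2\Pi),\qquad Av=x\cdot\nabla v+\tfrac N2v .
\end{gather*}
The forms $q$ and $M$ are bounded on $H^1(\RR^N)$, and $M$ is unchanged when a constant is added to $K$. Since $\Pi$ and $D\Pi$ are bounded,
\begin{equation}\label{Mlow}
M(v)\ge\|\nabla v\|^2-C\|v\|^2 .
\end{equation}

\begin{lemma}\label{ident}
Let $N\ge1$, let $K$ be constant on the rays of $P$, and let $v\in H^2(\RR^N)$. Then
\begin{equation}\label{Mq}
M(v)=q(v)+2\|\de_\nu v\|^2-\int_{\RR^N\setminus P}E(v,v)-2\RE\int Lv\,(\Pi\cdot\nabla\bar v+\tfrac N2\bar v).
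\end{equation}
If moreover $rLv\in L^2$, then
\begin{equation}\label{virial}
M(v)=-2\RE\int Lv\,\overline{Av}.
\end{equation}
In particular, $M$ vanishes on every eigenfunction of $L$.
\end{lemma}

\begin{proof}
The bi-Lipschitz maps $\Pi+e^tX$ preserve $K$. Differentiating the change of variables formula at $t=0$ gives $\int K\dv(\vp X)=0$ for $\vp\in C_0^\infty$, hence for compactly supported $\vp\in W^{1,1}$. Thus
\begin{equation}\label{Mx}
M(v)=2\|\nabla v\|^2-\int K\dv(|v|^2x)\quad\text{if $v$ has compact support.}
\end{equation}
For such $v$, both formulas follow by taking $Y=x$ and $Y=X$ in Rellich's identity
\[
-2\RE\int\Delta v\;Y\cdot\nabla\bar v=\int\big(2DY\nabla v\cdot\nabla\bar v-|\nabla v|^2\dv Y\big).
\]
Formula \eqref{Mq} extends by density. To extend \eqref{virial}, apply it to $\zeta(x/R)v$, with $\zeta\in C_0^\infty$ equal to $1$ on $B_1$. The terms containing derivatives of $\zeta$ are bounded by $C\int_{r>R}(|v|^2+|\nabla v|^2+|Lv|^2)$, which tends to $0$.
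\end{proof}

A \emph{$\lam$-sequence} is a sequence $v_j\in H^2(\RR^N)$ with $\|v_j\|=1$ and $\|(L-\lam)v_j\|\to0$. It is bounded in $H^2$. We call it \emph{escaping} if $v_j\rightharpoonup0$. In that case $v_j\to0$ in $H^2_{loc}$, so after a modification tending to $0$ in $H^2$ we may assume that $v_j=0$ on balls $B_{R_j}$ with $R_j\to\infty$. By \eqref{Mq}, an escaping $0$-sequence satisfies
\begin{equation}\label{Mseq}
M(v_j)=q(v_j)+2\|\de_\nu v_j\|^2+o(1).
\end{equation}

\subsection{The radiation condition and the main theorems}
We set
\[
[v]^2=\limsup_{R\to\infty}\frac1R\int_{B_R}|v|^2,\qquad
\|v\|_*^2=\sup_{R\ge1}\frac1R\int_{\Omega_R}(|v|^2+|\nabla v|^2).
\]
We say that $u$ is \emph{outgoing} if there is a compact interval $I\subset(0,\infty)$ with this property: for every $\ep>0$ there are finitely many $u_l\in H^1_{loc}(\RR^N)$ and $\beta_l\in I$ such that
\begin{equation}\label{rad}
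[\de_ru_l-i\beta_lu_l]=0\ \text{ for every }l,\qquad \Big[u-\sum_lu_l\Big]\le\ep .
\end{equation}
Outgoing functions form a vector space. The basic example is a finite sum $u=\sum u_l$ with
\begin{equation}\label{radfin}
\lim_{R\to\infty}\sum_l\frac1R\int_{B_R}|\de_ru_l-i\beta_lu_l|^2\,dx=0,\qquad\beta_l>0 .
\end{equation}
The $u_l$ are not required to solve any equation.

\begin{theorem}\label{unique}
Assume {\rm(A)} or {\rm(B)}. Then \eqref{helm} has at most one outgoing solution.
\end{theorem}

We shall deduce this from the following lower bound.

\begin{theorem}\label{rellich}
Assume {\rm(A)} or {\rm(B)}. Let $Lu=0$ in a connected open set containing $\{r\ge r_0\}$. If
\[
\liminf_{R\to\infty}\frac1R\int_{r_0<r<R}|u|^2\,dx=0,
\]
then $u\equiv0$.
\end{theorem}

\begin{remark}
When the sets in \eqref{CMcond} are discs, that condition implies \eqref{radfin}. For general sets, it is shown in \cite{CM} that \eqref{CMcond} makes the difference of two solutions square integrable, and then Theorem \ref{rellich} applies.

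The rate in Theorem \ref{rellich} is optimal for every medium considered. Indeed, let $w\not\equiv0$ solve $Lw=0$ in $B_2$, and let $f=\bar w$ on $B_1$ and $f=0$ elsewhere. Theorem \ref{exist} below gives a solution of $Lu=f$ with $[u]<\infty$. It cannot vanish outside $B_1$, because $\int fw\ne0$.
\end{remark}

\subsection{Positivity at infinity}
Assume (A). For a proper face $F$ of $P$, let $\Pi_F$ be the nearest point projection on $F$ and $V_F$ the linear space parallel to $F$. The function $K_F=K\circ\Pi_F$ depends only on the component $y\in V_F$ of $x$. Let $L_F=\Delta_y+K_F$ act in $L^2(V_F)$; for a vertex $p$, this is the number $K(p)$. We put
\[
\TT=\bigcup_F\{\text{eigenvalues of }L_F\},\qquad \BB=\{\beta>0:\beta^2\in\TT\}.
\]
Thus $\BB$ consists of the wavenumbers of the claddings and the propagation constants of the guided modes.

Under (A) or (B), we call $\beta\in\RR$ \emph{regular} if $\liminf M(v_j)>2\beta^2$ for every escaping $0$-sequence with $\|\de_rv_j-i\beta v_j\|\to0$.

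\begin{proposition}\label{mourre}
Assume {\rm(A)} or {\rm(B)}. If $\lam\le0$, every escaping $\lam$-sequence has $\liminf M(v_j)>0$. In particular $0$ is regular. Under {\rm(A)}, $\TT$ is a compact and at most countable subset of $(0,\infty)$, and every $\beta$ with $|\beta|\notin\BB$ is regular.
\end{proposition}

\begin{proof}[Proof under {\rm(A)}]
We argue by induction on $N\ge0$, dropping the sign condition at the vertices. Let $\TT'$ be the union of $\TT$ and the set of eigenvalues of $L$. Put $t(\lam)=\inf\big(\TT\cap[\lam,\infty)\big)$, with $\inf\emptyset=+\infty$, and define $t'(\lam)$ likewise from $\TT'$. We prove the following statements, which contain the proposition.
\begin{itemize}
\item[(a)] An escaping $\lam$-sequence has $\liminf M(v_j)\ge2(t(\lam)-\lam)$. If also $\|\de_rv_j-i\beta v_j\|\to0$, then $\liminf M(v_j)\ge2(t(\lam+\beta^2)-\lam)$.
\item[(b)] Every $\lam$-sequence has $\liminf M(v_j)\ge2(t'(\lam)-\lam)$.
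\item[(c)] $\TT'$ is compact and at most countable, and its minimum is the least value of $K$ at a vertex. For $N\ge1$ the same holds for $\TT$.
\end{itemize}
For $N=0$ we have $M=0$ and $\TT'=\{K\}$, and there is nothing to prove. Let $N\ge1$. Each $L_F$ is an operator of the same type in lower dimension, whose polytope is the projection of $F$ on $V_F$. Denote its form by $M_F$ and its set $\TT'$ by $\TT'_F$. Then $\TT=\bigcup_F\TT'_F$, which gives (c) for $\TT$.

(a) We prove the second assertion. For the first, take $\beta=0$ and omit the last term on the left of \eqref{fibre} and \eqref{cone}. Fix a real number $m<2(t(\lam+\beta^2)-\lam)$ and a unit vector $\omega$. Let $F$ be the face on which $x\cdot\omega$ is maximal. If $r$ is large and $x/r$ is close to $\omega$, then $(x-\Pi_F(x))\cdot(p-\Pi_F(x))\le0$ for every vertex $p$ of $P$. Hence
\begin{equation}\label{KF}
\Pi=\Pi_F\quad\text{and}\quad K=K_F\qquad\text{in a truncated cone $\Gamma_\omega$ around $\omega$.}
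\end{equation}

There is $C$ such that, for all $w\in H^2(V_F)$ and $\xi\in V_F^\perp$,
\begin{equation}\label{fibre}
2|\xi|^2\|w\|^2+M_F(w)+C\|(L_F-\lam-|\xi|^2)w\|^2+C|\omega\cdot\xi-\beta|^2\|w\|^2\ge m\|w\|^2 .
\end{equation}
Otherwise \eqref{fibre} fails with $C=j$ for some $\xi_j$ and some normalized $w_j$. By \eqref{Mlow}, along a subsequence $\xi_j\to\xi$, with $\omega\cdot\xi=\beta$, and $w_j$ is a $(\lam+|\xi|^2)$-sequence for $L_F$. Statement (b) for $L_F$ gives
\[
m\ge2|\xi|^2+2\big(t(\lam+|\xi|^2)-\lam-|\xi|^2\big)\ge2\big(t(\lam+\beta^2)-\lam\big),
\]
a contradiction.

Write $x=y+z$ with $z\in V_F^\perp$, and let $v\in H^2$ be supported in $\Gamma_\omega$. By \eqref{KF}, $M(v)=2\|\nabla_zv\|^2+\int M_F(v(\cdot,z))\,dz$. The Fourier transform in $z$ turns \eqref{fibre} into
\begin{equation}\label{cone}
M(v)+C\|(L-\lam)v\|^2+C\|\omega\cdot\nabla v-i\beta v\|^2\ge m\|v\|^2 .
\end{equation}
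Given $\ep>0$, narrow $\Gamma_\omega$ so that $C|x/r-\omega|^2\sup|K-\lam|\le\ep$ on it. Finitely many of these cones cover a neighbourhood of infinity. Take real smooth functions $\zeta_i$ supported in them which, for large $r$, are homogeneous of degree $0$ and satisfy $\sum\zeta_i^2=1$. Since $v_j$ escapes, we have $M(v_j)=\sum_iM(\zeta_iv_j)+o(1)$, and both $(L-\lam)(\zeta_iv_j)$ and $(\de_r-i\beta)(\zeta_iv_j)$ tend to $0$ in $L^2$. Also $\|\nabla(\zeta_iv_j)\|^2\le\sup|K-\lam|\,\|\zeta_iv_j\|^2+o(1)$. Applying \eqref{cone} to each $\zeta_iv_j$ and summing, we get $\liminf M(v_j)\ge m-\ep$.

(b) We may assume that $v_j\rightharpoonup v$ in $H^2$. If $v=0$, use (a). Otherwise $v$ is an eigenfunction, $t'(\lam)=\lam$ and $M(v)=0$. Hence $M(v_j)=M(v_j-v)+o(1)$. Along a subsequence, $v_j-v$ either tends to $0$ in $H^2$ or becomes an escaping $\lam$-sequence after normalization. In both cases $\liminf M(v_j-v)\ge0$.

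(c) If distinct eigenvalues converge to $\lam$, their normalized eigenfunctions form an escaping $\lam$-sequence on which $M=0$. By (a), $\lam\in\TT$. If $\lam<\min\TT$, then (a) allows us to apply Lemma \ref{FH} to $K-\lam$, and unique continuation shows that $\lam$ is not an eigenvalue. Finally, the eigenvalues are at most countably many and do not exceed $\sup K$.
\end{proof}

\begin{proof}[Proof under {\rm(B)}]
Replacing $K$ by $K-\lam$, we may take $\lam=0$. Outside $P$ we have $S=\sigma\,\tau\otimes\tau$, where $\tau\perp\nu$ is a unit vector and $0\le\sigma\le1$. Let $v_j$ be an escaping $0$-sequence vanishing on $B_{R_j}$, $R_j\to\infty$. Formula \eqref{Mseq} reads
\[
M(v_j)=\int\big((2-\sigma)|\de_\nu v_j|^2+\sigma|\de_\tau v_j|^2+\sigma K|v_j|^2\big)+o(1).
\]
Suppose that $\liminf M(v_j)\le0$. Along a subsequence, $h_j=|Lv_j|^2+|\de_\nu v_j|^2+\sigma|v_j|^2$ then satisfies $\int h_j<\ep_j\to0$.

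Outside $P$ we have $1-\sigma=\dv\Pi$, and $\Pi$ is bounded. By the divergence theorem there is $\ell$ such that $\int_B\sigma\ge1$ for every disc $B$ of radius $\ell$ disjoint from $P$. Integrating over the centres of the discs, we see that there are points $y_j$ with
\[
\int_{B_{2\ell}(y_j)}\big(|v_j|^2+h_j/\ep_j\big)<9\int_{B_\ell(y_j)}|v_j|^2 .
\]
Then $|y_j|\to\infty$, and we may assume that $y_j/|y_j|\to\omega$. Normalize $v_j(y_j+\cdot)$ in $L^2(B_\ell)$. A subsequence converges in $H^1_{loc}(B_{2\ell})$ to some $v\ne0$, while the translates of $K$ and $\sigma$ converge weakly$^*$ to $K_\infty$ and $\sigma_\infty$. In the limit,
\[
\Delta v+K_\infty v=0,\qquad\omega\cdot\nabla v=0,\qquad\sigma_\infty|v|^2=0,\qquad\int_{B_\ell}\sigma_\infty\ge1 .
\]
So $v$ is a function of one variable with $|v''|\le C|v|$, and its zeros in that variable are isolated. This forces $\sigma_\infty=0$ a.e., a contradiction.
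\end{proof}

\subsection{A monotonicity formula}
From now on we assume (A) or (B). Fix a real $\chi\in C_0^\infty((\frac14,4))$ equal to $1$ on $[\frac12,2]$, and put $g_R=\rho^{-1/2}\chi(\rho/R)$. Summation over dyadic shells gives $[v]\le C\limsup_{R\to\infty}\|g_Rv\|$ for $v\in L^2_{loc}$.

A \emph{symbol} is a smooth real function $\psi$ on $\RR$ such that $\psi'$ has compact support. To define $\psi(D)u$, multiply $u$ by a fixed smooth function of $\rho$ that vanishes for $\rho\le1$ and equals $1$ for $\rho\ge2$, and apply the Fourier multiplier $\psi(-i\de_\rho)$ on each ray. Only large values of $\rho$ will matter, and we tacitly cut $\psi(D)u$ off near $P$. Label the rays by $s\in\de\Omega_1$ and write $dx=J\,d\rho\,ds$. Define
\[
d\mu_R(\beta)=\frac1{2\pi}\Big(\int_{\de\Omega_1}\Big|\int e^{-i\beta\rho}g_RJ^{1/2}u\,d\rho\Big|^2ds\Big)d\beta,
\qquad
\Phi_\psi(R)=\IM\int g_R^2\,\de_\nu u\;\overline{\psi(D)u}\,dx .
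\]
The positive measure $\mu_R$ has mass $\|g_Ru\|^2$ and describes the radial frequencies of $u$ at distance $R$. The function $\Phi_1$ is an averaged energy flux.

In this subsection $u\in H^2_{loc}(\RR^N)$ satisfies
\begin{equation}\label{setting}
(L+i\ep)u=f,\qquad \int_{\Omega_R}(|u|^2+|\nabla u|^2)\le aR^\gamma\quad(R\ge1),
\end{equation}
where $0\le\ep\le1$, $\gamma\in\{\frac12,1\}$ and $f$ is supported in $\Omega_{R_1}$. We write $\OO$ for a quantity bounded in modulus by $CaR^{\gamma-2}$ for $R\ge R_0$. The constants $C$ and $R_0$ may depend on the medium, on $R_1$ and on the symbols and frequencies involved, but not on $u$, $f$, $a$ or $\ep$. The next lemma is proved in the Appendix.

\begin{lemma}\label{calc}
For every symbol $\psi$ and every $\beta_0\in\RR$,
\begin{gather}
\|g_R\psi(D)u\|^2=\int\psi^2d\mu_R+\OO,\qquad \Phi_\psi(R)=\int\beta\psi\,d\mu_R+\OO,\label{c1}\\
\|g_R(\de_\nu-i\beta_0)\psi(D)u\|^2=\int(\beta-\beta_0)^2\psi^2d\mu_R+\OO,\label{c2}\\
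\|(L+i\ep)(g_R\psi(D)u)\|^2_{H^{-1}}=\OO,\label{c3}\\
R\,\Phi_\psi'(R)=\frac12\RE\int g_R^2\,Q(\psi'(D)u,u)-\ep\RE\int\rho g_R^2\,u\,\overline{\psi(D)u}+\OO .\label{c4}
\end{gather}
If $\psi\le0$ and $\psi'=\eta^2$ with $\eta\in C_0^\infty$ real, then
\begin{equation}\label{c5}
R\,\Phi_\psi'(R)\ge\tfrac12\,q(g_R\eta(D)u)+\OO .
\end{equation}
\end{lemma}

\begin{lemma}\label{mono}
Let $\beta_0$ be regular. There are $c,\delta\in(0,1)$ such that, if $\ep\le\delta$, $\eta\in C_0^\infty((\beta_0-\delta,\beta_0+\delta))$ is real and $\psi(\beta)=-\int_\beta^\infty\eta^2$, then
\[
R\,\Phi_\psi'(R)\ge c\,\|g_R\eta(D)u\|^2+\OO .
\]
\end{lemma}

\begin{proof}
We claim that, for some $j$, every $v\in H^1(\RR^N)$ vanishing on $\Omega_j$ satisfies
\begin{equation}\label{coerc}
q(v)+j\|Lv\|_{H^{-1}}^2+j\|\de_\nu v-i\beta_0v\|^2\ge j^{-1}\|v\|^2 .
\end{equation}
Otherwise, take for each $j$ a counterexample $v_j$ with $\|v_j\|=1$. Since $|q(v)|\le C\|v\|_{H^1}^2\le C(\|v\|^2+\|Lv\|^2_{H^{-1}})$, we have $\|Lv_j\|_{H^{-1}}\to0$, $\|\de_\nu v_j-i\beta_0v_j\|\to0$ and $\limsup q(v_j)\le0$. Fix $\Lambda>\sup|K|$ and put $\tilde v_j=\Lambda(\Lambda-L)^{-1}v_j\in H^2$. Then $\tilde v_j-v_j=(\Lambda-L)^{-1}Lv_j\to0$ in $H^1$, and $L\tilde v_j=\Lambda(\tilde v_j-v_j)\to0$. After normalization, $\tilde v_j$ is an escaping $0$-sequence with $\|\de_r\tilde v_j-i\beta_0\tilde v_j\|\to0$. By \eqref{Mseq}, $\limsup M(\tilde v_j)\le2\beta_0^2$, contradicting regularity.

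Apply \eqref{coerc} to $v=g_R\eta(D)u$. By \eqref{c1}--\eqref{c3}, each of the two squared norms on its left is at most $2\delta^2\|v\|^2+\OO$. For small $\delta$ we get $q(v)\ge\|v\|^2/(2j)+\OO$, and \eqref{c5} concludes the proof.
\end{proof}

Let $\delta_0$ be the number $\delta$ corresponding to $\beta_0=0$.

\begin{lemma}\label{apriori}
In addition to \eqref{setting}, let $\ep\le\delta_0$ and $\liminf_{R\to\infty}R^{-1}\int_{\Omega_R}|u|^2=0$. Then
\begin{gather}
\frac1R\int_{R<\rho<2R}(|u|^2+|\nabla u|^2)\le C\Big|\IM\int f\bar u\Big|+\OO,\label{shell}\\
\mu_R((-\infty,-b])=\OO\quad\text{for each fixed }b>0.\label{noin}
\end{gather}
If $\ep=0$, then $\IM\int f\bar u=0$.
\end{lemma}

\begin{proof}
By the hypothesis and interior estimates, $\int(1+\beta^2)d\mu_R\to0$ along a sequence $R\to\infty$. By \eqref{c1}, every $\Phi_\psi$ tends to $0$ along it. Integrating the inequality of Lemma \ref{mono}, with $\beta_0=0$, we obtain
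\begin{equation}\label{integrated}
\int\beta\psi\,d\mu_R+c\int_R^\infty\Big(\int\eta^2d\mu_t\Big)\frac{dt}t\le\OO .
\end{equation}
Take $\eta$ supported in $(-\min(b,\delta_0),0)$ with $\int\eta^2=1$. Then $\beta\psi\ge0$ everywhere and $\beta\psi\ge b$ for $\beta\le-b$. This gives \eqref{noin}.

For $t>R_1$, Green's formula gives $\IM\int_{\de\Omega_t}\bar u\,\de_\nu u=\IM\int f\bar u-\ep\int_{\Omega_t}|u|^2$. Hence $\Phi_1(R)\le C|\IM\int f\bar u|$. If $\ep=0$, then $\Phi_1(R)$ is a fixed positive multiple of $\IM\int f\bar u$, which must therefore vanish.

Now take $\eta$ even, with $\eta(0)\ne0$ and $\int\eta^2=1$, and add $\frac12\Phi_1(R)$ to \eqref{integrated}:
\[
\int\beta(\psi+\tfrac12)\,d\mu_R+c\int_R^\infty\Big(\int\eta^2d\mu_t\Big)\frac{dt}t\le C\Big|\IM\int f\bar u\Big|+\OO .
\]
The functions $\beta(\psi+\frac12)$ and $\eta^2$ are non-negative, and their sum has a positive lower bound. So $\int_R^{2R}\mu_t(\RR)\,dt/t$ obeys a bound of the same form. This proves \eqref{shell} for $|u|^2$. The gradient is controlled by interior estimates, using the adjacent shells.
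\end{proof}

\subsection{Proof of Theorem \ref{rellich}}\label{secrel}
Cutting $u$ off, we may assume that $u\in H^2_{loc}(\RR^N)$ and that $f_0=Lu$ has compact support. By unique continuation, it suffices to show that $u$ has compact support.

\emph{Step 1: the case $\|u\|_*<\infty$.} Estimate \eqref{shell} with $\ep=0$ and $\gamma=1$ gives $\int_{\Omega_R}(|u|^2+|\nabla u|^2)\le C\log(2R)$. We may then use \eqref{shell} with $\gamma=\frac12$, and summing over dyadic shells we find $u\in L^2$. By Proposition \ref{mourre} and Lemma \ref{FH}, $u$ has compact support.

\emph{Step 2: a uniform bound.} We claim that
\begin{equation}\label{lap}
\|(L+i\ep)^{-1}f\|_*\le C(R_1)\|f\|\qquad\text{for }0<\ep\le\delta_0,\quad\operatorname{supp}f\subset\Omega_{R_1}.
\end{equation}
Otherwise there are $u_j=(L+i\ep_j)^{-1}f_j$ with $\|u_j\|_*=1$ and $\|f_j\|\to0$. Necessarily $\ep_j\to0$. Since $u_j\in L^2$, \eqref{shell} applies and yields
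\[
\frac1R\int_{\Omega_R}(|u_j|^2+|\nabla u_j|^2)\le C\|f_j\|+C\,\frac{\log(2R)}R,\qquad R\ge1 .
\]
For large $j$, the supremum defining $\|u_j\|_*$ is thus attained in a fixed bounded range of $R$. So a subsequence converges in $H^1_{loc}$ to some $v\ne0$ with $Lv=0$, $\|v\|_*\le1$ and $[v]=0$. This contradicts Step 1 and unique continuation.

\emph{Step 3: the general case.} By \eqref{lap}, along a sequence $\ep_j\to0$ we have $(L+i\ep_j)^{-1}f_0\to v$ in $H^1_{loc}$, with $\|v\|_*<\infty$. Let $f\in C_0^\infty$. Along a subsequence, $(L+i\ep_j)^{-1}f\to w$, with $Lw=f$ and $\|w\|_*<\infty$. The symmetry of the resolvent gives $\int f_0w=\int fv$. Let $\zeta_R=\zeta(\cdot/R)$, where $\zeta\in C_0^\infty(B_1)$ equals $1$ near $0$. For large $R$,
\[
\Big|\int f_0w-\int uf\Big|=\Big|\int u\,(2\nabla\zeta_R\cdot\nabla w+w\Delta\zeta_R)\Big|\le C\|w\|_*\Big(\frac1R\int_{B_R}|u|^2\Big)^{1/2}.
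\]
The right-hand side has lower limit $0$. Hence $\int uf=\int vf$ for all $f$, so $u=v$, and Step 1 applies.\qed

\subsection{Proof of Theorem \ref{unique}}
Fix a smooth $\vt:\RR\to[0,1]$ with $\vt=0$ on $(-\infty,\frac12]$ and $\vt=1$ on $[1,\infty)$. Put
\[
\langle v,w\rangle_R=\frac1R\int\vt(r)e^{-r/R}v\bar w\,dx,\qquad|v|_R^2=\langle v,v\rangle_R .
\]
Then $\limsup_{R\to\infty}|v|_R\le[v]$. Suppose that the $L^2(B_R)$ norms of $v$, $w$, $\de_rv$ and $\de_rw$ grow at most polynomially. The logarithmic derivative of $r^{N-1}e^{-r/R}$ is small when $r$ and $R$ are large, so an integration by parts in $r$ gives
\begin{equation}\label{parts}
\langle\de_rv,w\rangle_R+\langle v,\de_rw\rangle_R=o(1+|v|_R^2+|w|_R^2).
\end{equation}
A function with $[\de_rv-i\beta v]=0$ and $\beta$ real has polynomial growth, as one sees by integrating $\de_r(e^{-i\beta r}v)$ along radii. Therefore \eqref{parts} implies
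\begin{equation}\label{orth}
\langle v,w\rangle_R=o(1+|v|_R^2+|w|_R^2)\quad\text{if }[\de_rv-i\beta v]=[\de_rw-i\beta'w]=0,\ \beta\ne\beta' .
\end{equation}

Let $u$ be the difference of two outgoing solutions. It is outgoing, with some interval $I=[b_1,b_2]$, and $Lu=0$. Given $\ep>0$, take $u_l$ as in \eqref{rad} and merge the terms with equal $\beta_l$. Set $w=\sum u_l$, $z=u-w$ and $Z_R^2=\sum|u_l|_R^2$. All these functions, and $\nabla u$, have polynomial growth. By \eqref{orth}, up to errors $o(1+Z_R^2)$,
\[
|w|_R^2=Z_R^2,\qquad|\de_rw|_R^2\le b_2^2Z_R^2,\qquad\IM\langle\de_rw,w\rangle_R\ge b_1Z_R^2 .
\]
The equation gives $|\nabla u|_R\le C|u|_R+o(1)$. It also shows that the flux of $u$ through every sphere vanishes. By \eqref{parts},
\[
0=\IM\langle\de_ru,u\rangle_R=\IM\big(\langle\de_rw,w\rangle_R+\langle\de_ru,z\rangle_R-\langle z,\de_rw\rangle_R\big)+o(1+Z_R^2).
\]
Thus $b_1Z_R^2\le C\ep(Z_R+\ep)+o(1+Z_R^2)$, with $C$ independent of $\ep$. It follows that $\limsup Z_R\le C\ep$, and so $[u]\le C\ep$. Since $\ep$ is arbitrary, $[u]=0$, and Theorem \ref{rellich} gives $u\equiv0$.\qed

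\section{The limiting absorption solution satisfies the radiation condition}\label{sec3}

We now show that the radiation condition is not too restrictive.

\begin{theorem}\label{exist}
Assume {\rm(A)} or {\rm(B)}, and let $f\in L^2$ be supported in $\Omega_{R_1}$. As $\ep\downarrow0$, $(L+i\ep)^{-1}f$ converges in $H^1_{loc}$ to a solution $u$ of \eqref{helm} with $\|u\|_*\le C(R_1)\|f\|$.

Under {\rm(A)}, $u$ is the unique outgoing solution. More precisely, if $\BB=\{\beta_1,\beta_2,\dots\}$, there are $u_l\in H^1_{loc}$ such that
\[
[\de_ru_l-i\beta_lu_l]=0\ \text{ for every }l,\qquad\lim_{m\to\infty}\Big[u-\sum_{l\le m}u_l\Big]=0 .
\]
If $\BB$ is finite, we can take $u=\sum u_l$ with $\|u_l\|_*<\infty$, so that \eqref{radfin} holds.
\end{theorem}

The set $\BB$ is finite for fibres in a common cladding and for all planar junctions. Indeed, a bounded potential has finitely many eigenvalues if it is constant outside a compact set or, on the line, constant near each of $\pm\infty$.

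In the plane we can say more. For a side $F$ of $P$, use Cartesian coordinates $(y,z)$, with $z$ in the direction of the outer normal. The eigenvalues $\beta^2$ of $L_F=\de_y^2+K_F$ are simple. Their real normalized eigenfunctions $e$ are decaying exponentials beyond the ends of $F$. The \emph{guided waves} are the finitely many functions
\[
W=\vt(z)\,e(y)\exp(i\beta z),\qquad\beta>0 .
\]
They satisfy $\de_rW-i\beta W\in L^2$ and, by \eqref{KF}, $LW\in L^2$.

\begin{theorem}\label{planar}
Assume {\rm(A)} with $N=2$, and let $f\in L^2$ have compact support. Then \eqref{helm} has exactly one solution of the form
\[
u=\sum_Wc_WW+\sum_pu_p+u_\infty ,
\]
where the $c_W$ are constants, $[u_\infty]=0$ and, for each vertex $p$, the function $u_p\in H^1_{loc}$ vanishes outside the sector $\Pi^{-1}(p)$ and satisfies $[\de_ru_p-ikn(p)u_p]=0$.
\end{theorem}

\begin{remark}
We prove the radiation condition in averaged form only, and do not claim the summability in \eqref{CMcond}. Under (B) we do not claim that $u$ splits as in \eqref{rad}. We also leave open whether Theorem \ref{rellich} holds under the analogue of (B) for $N\ge3$.
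\end{remark}

We first locate the radial frequencies of a solution (\S\ref{s31}). We then separate them (\S\ref{s32}) and, in the plane, identify the resulting components (\S\ref{s33}).

\subsection{The radial frequencies at infinity}\label{s31}
Let $Lu$ have compact support and $\|u\|_*<\infty$. Then $\int(1+\beta^2)d\mu_R$ is bounded. Hence every sequence $R\to\infty$ has a subsequence along which $\mu_R$ converges, when tested on continuous functions of at most linear growth. We call the limits the \emph{limit measures} of $u$.

\begin{lemma}\label{conc}
Let $\beta_0$ be regular, and let $\eta,\psi$ be as in Lemma \ref{mono}. Every limit measure $\mu$ of $u$ vanishes near $\beta_0$, and $\int\beta\psi\,d\mu$ does not depend on $\mu$.
\end{lemma}

\begin{proof}
The function $\Phi_\psi$ is bounded and, by Lemma \ref{mono}, $\Phi_\psi(R)-C/R$ is non-decreasing for large $R$. So $\Phi_\psi$ has a limit, and \eqref{c1} gives the second claim. The same lemma shows that $\int^\infty\|g_R\eta(D)u\|^2\,dR/R<\infty$. By Fubini's theorem, $|\eta(D)u|^2/\rho$ is integrable near infinity. Hence $\|g_R\eta(D)u\|\to0$, that is, $\int\eta^2d\mu=0$.
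\end{proof}

\subsection{Proof of Theorem \ref{exist}}\label{s32}
By \eqref{lap}, the family $(L+i\ep)^{-1}f$ is relatively compact in $H^1_{loc}$. Each limit point, as $\ep\downarrow0$, solves \eqref{helm} and obeys the stated bound. Estimate \eqref{noin} is uniform in $\ep$ and passes to the limit for fixed $R$. So the limit measures of a limit point vanish on $(-\infty,0)$.

The same is true of the difference $v$ of two limit points, because $\mu_R(I)^{1/2}$ is a seminorm in $u$ for each interval $I$. By Lemma \ref{conc}, a limit measure $\mu$ of $v$ also vanishes near $0$. As $Lv=0$, the flux of $v$ is zero, and $\int\beta\,d\mu=0$ by \eqref{c1}. Thus $\mu=0$, so $[v]=0$, and $v=0$ by Theorem \ref{rellich}. This proves the convergence.

Now assume (A). By Proposition \ref{mourre} and Lemma \ref{conc}, the limit measures of $u$ are carried by $\BB$. Let $\beta_0\in(0,\infty)\setminus\BB$. Choose $\eta$, with $\int\eta^2=1$, supported in a small interval around $\beta_0$ that misses $\BB$. Then $\int\beta\psi\,d\mu=-\int_{\beta<\beta_0}\beta\,d\mu$, and this number does not depend on $\mu$. Such $\beta_0$ are dense in $(0,\infty)$, so $u$ has only one limit measure $\mu$.

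Take $\phi\in C_0^\infty((-1,1))$ with $0\le\phi\le1$ and $\phi(0)=1$. Put $\psi_{l,j}(\beta)=\phi(j(\beta-\beta_l))$ and $u_{l,j}=\psi_{l,j}(D)u$. By \eqref{c3}, for every symbol $\psi$,
\begin{equation}\label{grad}
\|g_R\psi(D)u\|_{H^1}\le C\|g_R\psi(D)u\|+o(1).
\end{equation}
In particular $\|u_{l,j}\|_*<\infty$, so $\de_\nu$ may be replaced by $\de_r$ when we let $R\to\infty$ in \eqref{c2}. We obtain
\begin{equation}\label{limits}
\begin{gathered}
\|g_Ru_{l,j}\|^2\to\int\psi_{l,j}^2d\mu,\qquad
\|g_R(\de_r-i\beta_l)u_{l,j}\|^2\to\int(\beta-\beta_l)^2\psi_{l,j}^2d\mu\le\frac{\mu(\RR)}{j^2},\\
\Big\|g_R\Big(u-\sum_{l\le m}u_{l,j}\Big)\Big\|^2\to d_{m,j}:=\int\Big(1-\sum_{l\le m}\psi_{l,j}\Big)^2d\mu .
\end{gathered}
\end{equation}

If $\BB$ has $m$ elements, the last two limits vanish for a fixed large $j$, and we take $u_l=u_{l,j}$. By \eqref{grad}, the remainder $z=u-\sum u_l$ has $[z]=[\nabla z]=0$, so it can be added to $u_1$.

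If $\BB$ is infinite, choose radii $\rho_j$, with $\rho_{j+1}\ge100\rho_j$, such that the three quantities in \eqref{limits} are within $1/j$ of their limits when $R\ge\rho_j/4$ and $l,m\le j$. Let $\zeta_j(\rho)$ be a partition of unity near infinity, with $\zeta_j$ supported in $[\rho_j,2\rho_{j+1}]$ and $|\zeta_j'|\le C/\rho$. Put $u_l=\sum_j\zeta_ju_{l,j}$. At most two $\zeta_j$ meet the support of $g_R$, and for them $R\ge\rho_j/4$. Hence $[\de_ru_l-i\beta_lu_l]=0$ and
\[
\Big[u-\sum_{l\le m}u_l\Big]^2\le C\lim_{j\to\infty}d_{m,j}=C\mu(\{\beta_l:l>m\}),
\]
which tends to $0$ as $m\to\infty$. Since $\BB$ is a compact subset of $(0,\infty)$, $u$ is outgoing. Uniqueness is Theorem \ref{unique}.\qed

\subsection{Proof of Theorem \ref{planar}}\label{s33}
A function of the stated form is outgoing, so uniqueness holds. We show that the solution $u=\sum u_l$ of Theorem \ref{exist} has this form.

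\emph{Step 1: the guided amplitudes.} Fix a side $F$. Let $\zeta$ be a smooth cutoff supported in a narrow truncated cone around the positive $z$-axis, in which $K=K_F$ and $f=0$. For large $r$, let it be homogeneous of degree $0$ and equal to $1$ near that axis. For a guided wave $W$ of $F$, put $U(z)=\int\zeta u\,e\,dy$. Then
\[
U''+\beta^2U=\int(2\nabla\zeta\cdot\nabla u+u\Delta\zeta)\,e\,dy\in L^1(0,\infty),
\]
because $e$ decays exponentially. So $U=c_W\exp(i\beta z)+c'\exp(-i\beta z)+o(1)$ as $z\to\infty$. It follows that $\langle u,\overline W\rangle_R\to c'$. But $\overline W$ has the negative frequency $-\beta$, so \eqref{orth} gives $c'=0$. Put $G=\sum c_WW$ and $v=u-G$. Then $\|v\|_*<\infty$, $Lv\in L^2$, and $\int\zeta v\,e\,dy\to0$ as $z\to\infty$, for every side and every eigenfunction.

\emph{Step 2: $v$ carries no energy along the branches.} Given $d,\ep>0$, there is $C$ such that
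\[
\int_{-d}^d|w|^2\le\ep\|w\|^2+C\|(L_F-\xi^2)w\|^2+C\sum_e\Big|\int we\Big|^2,\qquad w\in H^2(\RR),\ \xi\in\RR .
\]
Otherwise, normalized counterexamples with $C\to\infty$ would have bounded $\xi$. A weak limit would then be a non-zero eigenfunction of $L_F$ orthogonal to all eigenfunctions.

Apply this inequality to the Fourier transform in $z$ of $R^{-1/2}\chi(z/R)\zeta v$, and integrate in $\xi$. By Step 1, the last two terms tend to $0$ as $R\to\infty$. Since $\ep$ is arbitrary, interior estimates give
\begin{equation}\label{strip}
\big[(|v|+|\nabla v|)\,1_{\{|y|<d,\ z>0\}}\big]=0\qquad\text{for every side and every }d .
\end{equation}
For a vertex $p$, let $y_1,y_2$ be the signed distances from the two lines bounding $\Pi^{-1}(p)$, positive in that sector. Put $\vt_p=\vt(y_1)\vt(y_2)$, $u_p=\vt_pv$ and $u_\infty=v-\sum u_p$. Then $\de_r\vt_p=O(1/r)$ and, by \eqref{strip},
\[
[u_\infty]=[\nabla u_\infty]=[Lu_p]=0 .
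\]

\emph{Step 3: the tangential derivative.} Let $\tau\perp\nu$ be a unit vector. We have $S=\tau\otimes\tau$ in the sectors and $S=0$ elsewhere. We first check that $\int g_R^2Q(G,G)\to0$. Products of guided waves of different sides decay exponentially. For two waves $W_1,W_2$ of the same side we have, in the sectors and for large $z$,
\[
Q(W_1,W_2)=\big(e_1'e_2'+(K_F-\beta_1\beta_2)e_1e_2\big)\exp(i(\beta_1-\beta_2)z)+O\big(r^{-1}\exp(-c|y|)\big).
\]
If $W_1=W_2$, the main term vanishes, because $e_1$ is a pure exponential beyond the ends of $F$. Otherwise it oscillates in $z$, and its contribution tends to $0$ after an integration by parts.

By \eqref{strip} and the transverse decay of $G$, also $\int g_R^2Q(G,v)\to0$. Moreover $\int g_R^2E(u_p,u_p)\to0$, since $[Lu_p]=0$. Altogether,
\[
\int g_R^2Q(u,u)=2\sum_p\|g_R\de_\tau u_p\|^2+o(1).
\]
Take a real $\psi\in C_0^\infty$ with $\psi(\beta)=\beta$ near $\BB$. By \eqref{c1} and \eqref{grad}, $g_R(u-\psi'(D)u)\to0$ in $H^1$. So \eqref{c4} becomes $R\Phi_\psi'(R)=\sum_p\|g_R\de_\tau u_p\|^2+o(1)$. Since $\Phi_\psi$ has a limit, $\int_R^{2R}\|g_t\de_\tau u_p\|^2\,dt/t\to0$. Therefore $[\de_\tau u_p]=0$.

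\emph{Step 4: the wavenumber in a sector.} Let $G_l$ be the part of $G$ with propagation constant $\beta_l$, and put $w_l=\vt_p(u_l-G_l)$. Then $u_p=\sum w_l$, $\|w_l\|_*<\infty$ and $[\de_rw_l-i\beta_lw_l]=0$. Integrating by parts, and using Step 3 and \eqref{orth}, we find
\[
o(1)=\langle Lu_p,w_l\rangle_R=K(p)\langle u_p,w_l\rangle_R-\langle\de_ru_p,\de_rw_l\rangle_R+o(1)=(K(p)-\beta_l^2)|w_l|_R^2+o(1).
\]
Hence $[w_l]=0$ unless $\beta_l=\sqrt{K(p)}=kn(p)$. This gives $[\de_ru_p-ikn(p)u_p]=0$.\qed

\appendix
\section{Commutator lemmas}

The first lemma is the argument of \cite{FH2}, written for our form $M$. Its proof uses only the preliminaries of \S\ref{sec2}.

\begin{lemma}\label{FH}
Let $N\ge1$ and let $K$ be constant on the rays of $P$. Suppose that $\liminf M(v_j)>0$ for every escaping $\lam$-sequence with $\lam\le0$. If $u\in L^2(\RR^N)$ and $f=Lu\in L^2$ has compact support, then $u$ has compact support.
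\end{lemma}

\begin{proof}
Write $s=(1+r^2)^{1/2}$ and let $\kappa_*=\sup\{\kappa\ge0:e^{\kappa s}u\in L^2\}$. Consider the weights
\[
\vp=\kappa s+\frac{\theta s}{1+\delta s},\qquad\theta\ge0,\quad0<\delta\le1,\quad\text{with }\kappa=0\text{ or }0<\kappa<\kappa_* .
\]
Then $\nabla\vp=\alpha x$ with $\alpha\ge0$. The function $v=e^\vp u$ belongs to $H^2$ and satisfies
\begin{equation}\label{conj}
Lv+|\nabla\vp|^2v=2\alpha Av+(x\cdot\nabla\alpha)v+e^\vp f .
\end{equation}
Here $rLv\in L^2$: if $\kappa=0$ then $\alpha=O(r^{-3})$, and otherwise $v$ decays exponentially in $H^2$. Multiplying \eqref{conj} by $\bar v$, and by $\overline{Av}$ with the help of \eqref{virial}, we obtain
\begin{gather}
\|\nabla v\|^2=\int(K+|\nabla\vp|^2)|v|^2-\RE\int e^\vp f\bar v,\label{A1}\\
M(v)+4\int\alpha|Av|^2=\int\big((x\cdot\nabla)^2\alpha-x\cdot\nabla|\nabla\vp|^2\big)|v|^2-2\RE\int e^\vp f\,\overline{Av}.\label{A2}
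\end{gather}

Suppose that $\kappa_*<\infty$. Take $\kappa=\max(\kappa_*-1/j,0)$ and $\theta=2/j$. As $\kappa+\theta>\kappa_*$, we can choose $\delta$ so small that $\|v\|\ge j$. Let $v_j=v/\|v\|$; then $v_j\to0$ in $H^2_{loc}$. Uniformly in $j$,
\[
\alpha+|x\cdot\nabla\alpha|+|(x\cdot\nabla)^2\alpha|\le\frac Cs,\qquad
\big||\nabla\vp|^2-\kappa_*^2\big|+\big|x\cdot\nabla|\nabla\vp|^2\big|\le\frac Cj+\frac C{s^2}.
\]
So the right-hand side of \eqref{A2}, divided by $\|v\|^2$, tends to $0$. Hence $\limsup M(v_j)\le0$ and, by \eqref{Mlow}, $\int\alpha|Av_j|^2$ is bounded. Since $\alpha\le C/s$ and $v_j\to0$ in $H^1_{loc}$, we get $\|\alpha Av_j\|\to0$. By \eqref{conj}, $v_j$ is an escaping $(-\kappa_*^2)$-sequence, contrary to the hypothesis.

Thus $\kappa_*=\infty$. Take $\vp=\kappa s$ with $\kappa\ge1$. Then $x\cdot\nabla|\nabla\vp|^2\ge0$ and $(x\cdot\nabla)^2\alpha\le C\kappa$. Let $f$ be supported in $\{s\le s_0\}$, with $s_0\ge2$; outside this set $|\nabla\vp|^2\ge\kappa^2/2$. From \eqref{Mlow}, \eqref{A1} and \eqref{A2},
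\[
(\kappa^2/2-C\kappa)\,\|e^{\kappa s}u\|^2\le C\kappa^2e^{2\kappa s_0},
\]
with $C$ independent of $\kappa$. Letting $\kappa\to\infty$ shows that $u=0$ for $s>s_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{calc}]
(i) \emph{Coordinates.} The hypersurface $\de\Omega_R$ is of class $C^{1,1}$, with principal curvatures in $[0,1/R]$. Let $S_R$ be $R$ times its shape operator. We use the coordinates $x=s+(\rho-R)\nu(s)$, $s\in\de\Omega_R$, and put $t=\rho/R$. The differential of $x$ with respect to $s$ is $T=I+(t-1)S_R(s)$. So $dx=\det T\,d\rho\,ds$, and $S(x)=tS_RT^{-1}$ on tangent vectors. With $\mathbf v=(v,\de_\rho v,\nabla_sv)$, we have
\begin{equation}\label{coords}
E(v,w)\,dx=\mathcal A\mathbf v\cdot\bar{\mathbf w}\,d\rho\,ds,\qquad
Q(v,w)\,dx=-t\,(\de_t\mathcal A)\mathbf v\cdot\bar{\mathbf w}\,d\rho\,ds,
\end{equation}
where $\mathcal A(t,s)=\det T\,\operatorname{diag}(-K(s),1,T^{-2})$. The second formula holds because $K$ does not depend on $t$. For $t$ in a compact subset of $(0,\infty)$, the functions $\mathcal A$ and $(\det T)^{\pm1/2}$ and each of their $t$-derivatives are bounded uniformly in $s$ and $R$.

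The operator $\Psi=\psi(D)$ is a convolution in $\rho$, whose kernel decreases rapidly away from the origin. It commutes with $\de_\rho$ and $\nabla_s$. Let $\tilde\chi\in C_0^\infty((0,\infty))$ equal $1$ on $[\frac18,8]$. Replacing $u$ by $\tilde\chi(t)u$ changes $\Psi u$ by $O(a^{1/2}R^{-m})$, for every $m$, in $H^1(\{\frac14<t<4\})$. We make this replacement. Then $\mathbf u$ lies in $L^2(\RR\times\de\Omega_R)$, where $\Psi$ is bounded and self-adjoint, and $\|\mathbf u\|^2\le CaR^\gamma$. In particular $R^{-2}\|\mathbf u\|^2=\OO$. For large $R$, the equation gives
\begin{equation}\label{weak}
\int E(u,w)\,dx=i\ep\int u\bar w\,dx\qquad\text{for $w\in H^1$ supported in }\{\tfrac14\le t\le4\}.
\end{equation}

Let $b(t,s)$ be a matrix function, smooth in $t$ and supported in a fixed compact interval of $t$, whose $t$-derivatives are bounded uniformly. Write $\Psi'=\psi'(D)$. In operator norm,
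\begin{equation}\label{comm}
\Psi b-b\Psi=-\frac iR\,(\de_tb)\,\Psi'+O(R^{-2}).
\end{equation}
To see this, write $b$ as a Fourier integral in $t$, use $\psi(D)e^{i\xi\rho/R}=e^{i\xi\rho/R}\psi(D+\xi/R)$, and apply Taylor's formula to $\psi$.

(ii) \emph{Proof of \eqref{c1}--\eqref{c3}.} Let $b=t^{-1/2}\chi(t)(\det T)^{1/2}$. Then $R\mu_R$ is the spectral measure of $D=-i\de_\rho$ for the vector $bu$. The quantities on the left in \eqref{c1} and \eqref{c2} are $R^{-1}$ times
\[
\|b\Psi u\|^2,\qquad\RE\langle bDu,b\Psi u\rangle,\qquad\|b(D-\beta_0)\Psi u\|^2 .
\]
Moving $b$ past $\Psi$ and $D$ changes these by $O(R^{-1})\|\mathbf u\|^2$. This proves \eqref{c1} and \eqref{c2}.

For \eqref{c3}, it suffices to test with functions $\phi\in H^1$ supported where $\tilde\chi=1$. By \eqref{coords} and \eqref{comm}, the expressions
\[
\int E(g_R\Psi u,\phi)-i\ep\int g_R\Psi u\,\bar\phi\qquad\text{and}\qquad\int E(u,g_R\Psi\phi)-i\ep\int u\,\overline{g_R\Psi\phi}
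\]
differ by $O(R^{-3/2})\|\mathbf u\|\,\|\phi\|_{H^1}$. The second vanishes by \eqref{weak}.

(iii) \emph{Proof of \eqref{c4}.} Put $h(\rho)=\chi(\rho/R)^2=\rho g_R^2$. Since $R\,\de_R(g_R^2)=-h'$, the imaginary part of \eqref{weak} with $w=h\Psi u$ reads
\[
R\,\Phi_\psi'(R)=\IM\int hE(u,\Psi u)-\ep\RE\int hu\,\overline{\Psi u}+\OO .
\]
Apply \eqref{comm} to the symmetric matrix $b=\chi^2\mathcal A$, and use \eqref{coords}:
\begin{align*}
\IM\int hE(u,\Psi u)&=\frac1{2i}\big\langle(\Psi b-b\Psi)\mathbf u,\mathbf u\big\rangle\\
&=\frac12\RE\int g_R^2Q(\Psi'u,u)-\frac12\RE\int h'E(u,\Psi'u)+\OO .
\end{align*}
By \eqref{weak} with $w=h'\Psi'u$,
\[
\RE\int h'E(u,\Psi'u)=-\RE\int h''\,\de_\nu u\,\overline{\Psi'u}-\ep\IM\int h'u\,\overline{\Psi'u}.
\]
The first term is $\OO$ because $h''=O(R^{-2})$. The second is $\OO$ because it is given by the commutator of $\Psi'$ with $h'\det T$, which is $O(R^{-2})$ by \eqref{comm}.

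(iv) \emph{Proof of \eqref{c5}.} Now $\Psi'=\eta(D)^2$. Moving one factor $\eta(D)$ to the second argument by \eqref{comm}, and $g_R$ inside the derivatives, gives $\RE\int g_R^2Q(\Psi'u,u)=q(g_R\eta(D)u)+\OO$. Next, let $b=\chi(t)(\det T)^{1/2}$. Two applications of \eqref{comm} show that the double commutator $b^2\Psi+\Psi b^2-2b\Psi b$ is $O(R^{-2})$. Hence
\[
\RE\int hu\,\overline{\Psi u}=\langle\Psi bu,bu\rangle+\OO .
\]
The scalar product is non-positive because $\psi\le0$, so \eqref{c4} yields \eqref{c5}.
\end{proof}

\end{document}
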